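\documentclass[12pt,nofootinbib,preprint]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Exact Reconstruction of the $W$ Rapidity Distribution at the LHC\\
and a Sum Rule for the Charm Content of the Proton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent The rapidity $Y$ of a leptonically decaying $W$ boson is known only up to a twofold ambiguity. We solve this reconstruction problem for an on-shell $W$ with arbitrary polarization and transverse momentum, in the presence of lepton cuts. At each transverse momentum the data fix all nine helicity cross sections, as functions of $Y$, up to exactly five constants. In $pp$ collisions only one of them affects $d\sigma/dY$, through a term proportional to $\cosh Y$. We give closed-form event weights that measure the rest of $d\sigma/dY$ without bias, and without parton distributions, templates or iteration. We then derive, to all orders in QCD, a sum rule relating $W^+$, $W^-$ and dilepton production. Apart from a bottom quark term, it is quadratic in flavor differences such as $s-c$. At leading order it leads to a formula for the charm distribution in which the strange distribution is needed only in Cabibbo suppressed terms.
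\end{abstract}

\maketitle

\section{Introduction}

The rapidity of a Drell-Yan pair \cite{DY} selects the momentum fractions of the annihilating quarks. For this reason the rapidity distributions of $W^\pm$ and $Z$, which are known through next-to-next-to-leading order in QCD \cite{Hamberg,VRAP}, are basic probes of the parton distribution functions (PDFs) \cite{BHKW}.

Halzen, Jeong and Kim \cite{HJK} proposed to obtain $u/d$ at the LHC from the $W$ charge asymmetry $A(Y)$, and the charm distribution from the ratio $B(Y)$ of $W^++W^-$ to $Z$ production. Their proposal has two limitations. The unmeasured neutrino leaves two solutions $Y_\pm$ for the $W$ rapidity, and they use $Y_-$ in place of $Y$. Also, $B(Y)$ yields the charm only when the other PDFs, and above all the strange distribution, are supplied.

Existing treatments of the first problem take part of the answer from theory. The two solutions can be weighted with simulated probabilities and the result iterated \cite{Bodek,LFI}. Lepton distributions can be fitted with templates for each rapidity and helicity \cite{Manca}, as CMS \cite{CMS} and LHCb \cite{LHCb} have done with the longitudinal component fixed to its prediction. All angular coefficients are accessible in template fits \cite{RWW}, and ATLAS has measured them integrated over rapidity \cite{ATLAS}. Recently Ai {\it et al.} \cite{Ai} stressed that the information lost with a neutrino is the null space of the map to the visible momenta, and gave an iterative unfolding for $\tau$ pairs. To our knowledge, neither this null space nor an explicit inverse has been found for $W$ production.

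As for the second problem, the sensitivity of $W/Z$ to strangeness is well known \cite{CTEQ,Kusina}, as are approximate leading order (LO) relations between the $W$ and $Z$ cross sections \cite{MRST,Watt}. At present the charm is separated from the other flavors in global fits \cite{NNPDF,CT}.

In this paper we address both problems analytically. Section II determines exactly what the neutrino ambiguity hides. Section III constructs event weights that recover the rest of the rapidity distribution and the charge asymmetry. These two sections use only the spin of the $W$, so they hold to all orders in QCD and for any PDFs. In Section IV we derive the sum rule and apply it to the charm. Section V collects the results and their limitations.

\section{Rapidity Distributions and the Neutrino Ambiguity}

We work at lowest order in the electroweak couplings, with massless leptons. As in Ref.~\cite{HJK}, the $W$ has a fixed mass $M=M_W$, and the charged lepton momentum $p_l$ and the neutrino transverse momentum are taken as measured. The $W$ transverse momentum $q_T$ is then known.

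Let $\bm n=(\sin\theta\cos\phi,\sin\theta\sin\phi,\cos\theta)$ be the direction of the charged lepton in the Collins-Soper frame \cite{CS}. We orient the $z$ axis by a fixed beam and the $x$ axis by $\bm q_T$. Because the $W$ has spin one, the cross section is a polynomial of degree at most two in $\bm n$ \cite{CS,Mirkes},
\begin{align}
F\equiv\frac{d\sigma}{dY dq_T d\Omega}=\frac{3}{16\pi}\Big[&\sigma(1+n_z^2)+\tfrac12\sigma_0(1-3n_z^2)+2\sigma_1n_xn_z+\tfrac12\sigma_2(n_x^2-n_y^2)\nonumber\\
&+\sigma_3n_x+\sigma_4n_z+2\sigma_5n_xn_y+2\sigma_6n_yn_z+\sigma_7n_y\Big].
\label{eq:F}
\end{align}
Here $\sigma=d\sigma/dYdq_T$ and $\sigma_i=A_i\sigma$, where $A_i$ are the usual angular coefficients. We treat these nine functions of $Y$ and $q_T$ as unknown.

We will also need the rate for emission normal to the production plane,
\begin{equation}
\tilde\sigma\equiv\frac{8\pi}{3}\big[F(\bm n=\hat{\bm y})+F(\bm n=-\hat{\bm y})\big]=\sigma\Big(1+\frac{A_0-A_2}{2}\Big).
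\label{eq:tilde}
\end{equation}
This is the frame independent combination discussed in Ref.~\cite{Faccioli}. The Lam-Tung relation $A_0=A_2$ \cite{LT,Mirkes} gives $\tilde\sigma=\sigma$ through $O(\alpha_s)$. In general $\tilde\sigma/2\sigma$ is the probability of spin projection $\pm1$ along $\hat{\bm y}$, so that $|\sigma-\tilde\sigma|\le\sigma$.

In the laboratory, let $\eta$ be the lepton rapidity and $\psi$ its azimuth measured from $\bm q_T$. We define
\[
q_T=M\sinh\xi,\qquad r=2p_{l,T}/M,\qquad \Delta=\eta-Y .
\]
The boost from the rest frame gives
\begin{align}
r\cosh\Delta&=\cosh\xi+n_x\sinh\xi, & r\sinh\Delta&=n_z,\nonumber\\
r\cos\psi&=\sinh\xi+n_x\cosh\xi, & r\sin\psi&=n_y .
\label{eq:boost}
\end{align}
It follows that
\begin{equation}
\frac1r=\cosh\xi\cosh\Delta-\sinh\xi\cos\psi,\qquad d\Omega=r^2\,d\Delta\,d\psi .
\label{eq:r}
\end{equation}
The second relation comes from evaluating the invariant $\delta(M^2-2p_W\cdot p_l)\,d^3p_l/E_l$ in both frames (see also Ref.~\cite{Ebert}). The first shows that an event fixes $|\Delta|$ but not its sign. The two solutions are $Y_\pm=\eta\pm|\Delta|$. One is the true $Y$, and we call the false one $Y'=Y+2\Delta$.

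The use of $Y_-$ for $Y$ is a large distortion. At LO and without cuts, $\tanh\Delta=\cos\theta$, and in $pp$ collisions $\langle\eta\rangle=\langle Y\rangle=0$. Therefore
\begin{equation}
\langle Y_-\rangle=-\frac34\int_0^1(1+t^2)\,{\rm artanh}\,t\;dt=-\ln2-\frac18\simeq-0.82 .
\end{equation}

The exact treatment rests on the way the cross section depends on the false rapidity. By Eqs.~(\ref{eq:boost}) and (\ref{eq:r}), each of $1,n_x,n_y,n_z$ equals $r$ times a linear combination of $\cosh\Delta$, $\sinh\Delta$, $\cos\psi$ and $\sin\psi$. Hence $F=r^2H$, where $H$ is a quadratic form in these four functions. Expanding it, we find
\begin{align}
F\,d\Omega&=\tfrac12\,r^4\,H(Y,Y',\psi)\,dY'd\psi,\label{eq:meas}\\
H&=\sum_{m=0}^{2}\sum_{j\in J_m}e^{j(Y'-Y)}\big[h_{mj}(Y)\cos m\psi+\bar h_{mj}(Y)\sin m\psi\big],
\label{eq:H}
\end{align}
with $J_0=\{0,\pm1\}$, $J_1=\{\pm\frac12\}$ and $J_2=\{0\}$. The dependence on $q_T$ is implicit. The factor $r$ is measured. Thus the dependence on $Y$ is arbitrary, but $Y'$ enters only through a few known exponentials.

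We include cuts by using, at each $q_T$, only the events in a box
\begin{equation}
\eta_1<\eta<\eta_2,\qquad|\Delta|<a,\qquad\psi\in\Psi .
\label{eq:box}
\end{equation}
Here $a\le\eta_2-\eta_1$, and $\Psi$ is a nonempty open set symmetric under $\psi\to-\psi$. At $\bm n=\pm\hat{\bm y}$ we have $\Delta=0$, both leptons have $p_T\ge M/2$, and their transverse mass is $M$. Any selection with thresholds below these values therefore contains such a box. The bosons contributing to it have rapidities in
\[
I=(\eta_1-a,\ \eta_2+a).
\]
For example, with $|\eta|<2.5$ and $p_T>25$ GeV at small $q_T$, one can take $a\simeq1.05$, and $I$ is $|Y|\lesssim3.55$.

We can now state what is lost. {\it At fixed $q_T$, two continuous cross sections of the form (\ref{eq:F}) give the same observed distribution in the box if and only if, for $Y\in I$, they differ by}
\begin{equation}
\delta F=(\alpha+\beta_\mu p_l^\mu)\cos\theta,
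\label{eq:null}
\end{equation}
{\it where $p_l^\mu$ is the laboratory momentum and the five constants $\alpha,\beta_\mu$ do not depend on $Y$.}

To prove this, note that the observed density is $\frac12r^4[H(Y_+,Y_-,\psi)+H(Y_-,Y_+,\psi)]$. A difference is therefore invisible exactly when $\delta H$ is antisymmetric under $Y\leftrightarrow Y'$ in the box. This exchange leaves $p_l$ and $r$ fixed and reverses $\cos\theta$, so the functions (\ref{eq:null}) are invisible. They are of the form (\ref{eq:F}), because $p_l$ is of first degree in $\bm n$. They are linearly independent, because $p_l$ ranges over an open part of the light cone.

It remains to show that the invisible functions span at most five dimensions. The harmonics of $\psi$ in Eq.~(\ref{eq:H}) are independent on $\Psi$, so each is separately antisymmetric. Writing its coefficient as $\sum_jk_j(Y)e^{jY'}$, we have
\begin{equation}
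\sum_{j\in J_m}k_j(Y)\,e^{jY'}=-\sum_{i\in J_m}k_i(Y')\,e^{iY}.
\label{eq:anti}
\end{equation}
For $Y$ near any point of $I$, this holds on a common interval of $Y'$. Choose as many distinct values of $Y'$ as there are elements in $J_m$. The matrix $e^{jY'}$ is of Vandermonde type and can be inverted, which gives $k_j(Y)=\sum_iC_{ij}e^{iY}$ locally. The constants $C_{ij}$ agree on overlapping neighborhoods, and hence on all of $I$. Eq.~(\ref{eq:anti}) then requires $C_{ij}=-C_{ji}$. This leaves three constants for $m=0$, one each for $\cos\psi$ and $\sin\psi$, and none for $m=2$. The total is five, which completes the proof.

The effect on the rapidity distribution follows from
\[
p_l^0\pm p_l^3=\tfrac12Me^{\pm Y}(\cosh\xi+n_x\sinh\xi\pm n_z).
\]
The only terms in Eq.~(\ref{eq:null}) that are even in $n_z$ are $e^{\pm Y}n_z^2$. They shift $\sigma$ by multiples of $e^{\pm Y}$ and do not change $\tilde\sigma$. In $pp$ collisions $\sigma$ is even in $Y$, so that its whole ambiguity is one constant $\kappa$,
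\begin{equation}
\delta\sigma=\kappa\cosh Y,\qquad\delta\sigma_0=-2\kappa\cosh Y,\qquad\delta\tilde\sigma=0 .
\label{eq:kappa}
\end{equation}
If the spin density matrix is positive definite on the closure of $I$, it stays so for small $\kappa$. No analysis of the events in the box can then determine $\kappa$ without further input.

\section{The Charge Asymmetry from Exact Event Weights}

In this section we invert the problem explicitly. Let $g(Y)$ be a bounded function with compact support in $I$, such as a combination of rapidity bins. We look for a weight $w$ that vanishes outside the box, is symmetric in $Y$ and $Y'$, and satisfies
\begin{equation}
\int d\Omega\;w\,F=g(Y)\,\sigma
\label{eq:goal}
\end{equation}
for every $Y$ and every $F$ of the form (\ref{eq:F}). By the symmetry, $w$ can be evaluated from $Y_\pm$ without knowing which solution is true. Its sum over events, divided by the luminosity, is then an unbiased estimate of $\int g\,\sigma\,dYdq_T$ in the full lepton phase space.

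First we express $\sigma$ and $\tilde\sigma$ through the coefficients of Eq.~(\ref{eq:H}). With $H_m=\sum_jh_{mj}$, the part of $F$ even in both $\Delta$ and $\psi$ is
\[
H_0\,r^2+H_1\,r^2\cosh\Delta\cos\psi+H_2\,r^2\cos2\psi+2n_z^2\sum_jj^2h_{0j}.
\]
We integrate it with Eq.~(\ref{eq:boost}) and $\langle n_in_k\rangle=\delta_{ik}/3$. We also evaluate it at $\bm n=\pm\hat{\bm y}$, where $\Delta=0$, $r=\cosh\xi$ and $\cos\psi=\tanh\xi$. The results are
\begin{align}
\sigma&=\frac{8\pi}{3}\Big[\sum_m\gamma_mH_m+\sum_jj^2h_{0j}\Big], &
\gamma&=(\cosh2\xi,\ \sinh2\xi,\ \cosh2\xi-1),\nonumber\\
\tilde\sigma&=\frac{8\pi}{3}\sum_m\tilde\gamma_mH_m, &
\tilde\gamma&=(\cosh2\xi+1,\ \sinh2\xi,\ \cosh2\xi-3).
\label{eq:sig}
\end{align}

Next we project on the harmonics of $\psi$. Let $\zeta_m(\psi)$ be smooth even functions supported in $\Psi$, with $\int\zeta_m\cos m'\psi\,d\psi=\delta_{mm'}$ for $m,m'=0,1,2$. They exist because the cosines are independent on $\Psi$. For full coverage, $\zeta_0=1/2\pi$ and $\zeta_m=\cos(m\psi)/\pi$ for $m=1,2$. For any weight of the form $w=(16\pi/3r^4)\sum_m\zeta_m v_m(Y,Y')$, Eq.~(\ref{eq:meas}) gives
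\begin{equation}
\int d\Omega\;wF=\frac{8\pi}{3}\sum_{m}\sum_{j\in J_m}h_{mj}(Y)\int dY'\,v_m(Y,Y')\,e^{j(Y'-Y)} .
\label{eq:master}
\end{equation}
We thus need symmetric functions $v_m$ with prescribed exponential moments.

For this purpose we introduce windows $\chi_{mk}(t)$ with
\begin{equation}
\int dt\,\chi_{mk}(t)\,e^{jt}=j^k\qquad(j\in J_m,\quad 0^0\equiv1).
\label{eq:chi}
\end{equation}
Take a smooth $\rho(t)\ge0$ of unit area and compact support, and let $\hat\rho(j)=\int\rho\,e^{jt}dt$. Then $\chi_{mk}=\Pi(-d/dt)\rho$ satisfies Eq.~(\ref{eq:chi}) if the polynomial $\Pi$ equals $j^k/\hat\rho(j)$ on $J_m$. For even $\rho$, for instance,
\begin{align*}
\chi_{00}&=\rho+\big(1/\hat\rho(1)-1\big)\rho'', & \chi_{01}&=-\rho'/\hat\rho(1), & \chi_{02}&=\rho''/\hat\rho(1),\\
\chi_{10}&=\rho/\hat\rho(\tfrac12), & \chi_{11}&=-\rho'/\hat\rho(\tfrac12), & \chi_{20}&=\rho .
\end{align*}
For $f$ of compact support we define the symmetric function
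\begin{align}
S_{mk}[f](Y,Y')={}&(-\partial_Y)^k\big[f(Y)\chi_{mk}(Y'-Y)\big]+(-\partial_{Y'})^k\big[f(Y')\chi_{mk}(Y-Y')\big]\nonumber\\
&-\int dy\,f(y)\,\chi_{mk}(Y-y)\,\chi_{mk}(Y'-y).
\label{eq:S}
\end{align}
The first two terms enter the event once for each solution, and the third removes the contribution of the false one.\footnote{The three-term pattern is that of the Boolean sum of two projections, familiar from blending-function interpolation \cite{Gordon}.} Indeed, multiply by $e^{jY'}$ and integrate over $Y'$. After $k$ integrations by parts the second term gives $j^k\int f(y)\chi_{mk}(Y-y)e^{jy}dy$. By Eq.~(\ref{eq:chi}) the third term gives the opposite. Only the first survives, and
\begin{equation}
\int dY'\,S_{mk}[f]\;e^{j(Y'-Y)}=(-j)^k(\partial_Y+j)^kf(Y),\qquad j\in J_m .
\label{eq:moment}
\end{equation}

For $k=0$ the right side is $f(Y)$, which produces the terms $H_m$ in Eq.~(\ref{eq:sig}). For the remaining term we use $T[f]=S_{02}[f]+2S_{01}[f]$. Since $j^3=j$ on $J_0$, its moments are
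\begin{equation}
j^2(f''+2jf'+j^2f)-2j(f'+jf)=j^2(f''-f).
\label{eq:T}
\end{equation}
The equation $f''-f=g$ is solved by $f(Y)=\int_{-\infty}^Y\sinh(Y-y)g(y)dy$. This solution has compact support in $I$ exactly when
\begin{equation}
\int g(Y)\,e^{Y}dY=\int g(Y)\,e^{-Y}dY=0 .
\label{eq:cond}
\end{equation}

Combining Eqs.~(\ref{eq:sig}), (\ref{eq:master}), (\ref{eq:moment}) and (\ref{eq:T}), we reach our main result. {\it If $g$ satisfies Eq.~(\ref{eq:cond}), then Eq.~(\ref{eq:goal}) holds with}
\begin{equation}
w[g]=\frac{16\pi}{3r^4}\Big\{\sum_{m=0}^2\gamma_m\,\zeta_m(\psi)\,S_{m0}[g]+\zeta_0(\psi)\,T[f]\Big\}.
\label{eq:w}
\end{equation}
{\it For arbitrary $g$, the same equation with $\tilde\sigma$ in place of $\sigma$ holds with}
\begin{equation}
\tilde w[g]=\frac{16\pi}{3r^4}\sum_{m=0}^2\tilde\gamma_m\,\zeta_m(\psi)\,S_{m0}[g].
\label{eq:wt}
\end{equation}
The condition (\ref{eq:cond}) cannot be weakened, since by Sec.~II the shifts $\delta\sigma\propto e^{\pm Y}$ are invisible.

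We must still arrange that the weights vanish outside the box. If $f$ is concentrated near $y_0$ and $\rho$ near $y_1-y_0$, then $S_{mk}[f]$ is concentrated near $(y_0,y_1)$, $(y_1,y_0)$ and $(y_1,y_1)$. For $\eta_1<y_0<\eta_2$ we take $y_1=y_0$. For $\eta_2\le y_0<\eta_2+a$ we take $y_1$ slightly below $2\eta_2-y_0$, and similarly at the other end. In each case the three points lie in the box. General $f$ and $g$ are split into finitely many such pieces by a smooth partition of unity. This is allowed because the right side of Eq.~(\ref{eq:moment}) is linear in $f$ and independent of $\rho$.

There are two ways to apply Eq.~(\ref{eq:w}) to an ordinary rapidity bin. If $I$ extends beyond the kinematic limit, we add to $g$ a function supported where $\sigma=0$, chosen to enforce Eq.~(\ref{eq:cond}). Then $\sigma$ is measured with no ambiguity at all. Otherwise, for $pp$ collisions and even $g\ge0$, we choose an even reference bin $g_*\ge0$ near the ends of $I$ with $\int(g-g_*)\cosh Y\,dY=0$. Then
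\begin{equation}
\int g\,\sigma\,dY=\int dYd\Omega\,\big(w[g-g_*]+\tilde w[g_*]\big)F+\frac12\int g_*\,\sigma\,(A_2-A_0)\,dY .
\label{eq:ref}
\end{equation}
Only the last term is not measured. It starts at $O(\alpha_s^2)$, and its magnitude never exceeds $\int g_*\sigma\,dY$. For narrow bins at $\pm Y$ and $\pm Y_*$ it also carries the factor $\cosh Y/\cosh Y_*$, which is $1/15$ for $Y=0$ and $Y_*=3.4$.

The charge asymmetry in the bin is now a ratio of event sums,
\begin{equation}
A=\frac{\sum_{l^+}w-\sum_{l^-}w}{\sum_{l^+}w+\sum_{l^-}w},
\label{eq:A}
\end{equation}
up to the last term of Eq.~(\ref{eq:ref}) when a reference bin is needed. With $\tilde w$ one obtains the asymmetry of $\tilde\sigma$. It has no remainder for any acceptance and agrees with $A(Y)$ through next-to-leading order.

The same construction separates the two transverse helicities. The coefficient of $n_z$ in $F=r^2H$ gives
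$\sigma_4=\frac{32\pi}{3}\big(\cosh\xi\sum_jjh_{0j}+\sinh\xi\sum_jjh_{1j}\big)$.
For smooth $g$ obeying Eq.~(\ref{eq:cond}), Eqs.~(\ref{eq:master}), (\ref{eq:moment}) and (\ref{eq:T}) then show that
\begin{equation}
w_4=-\frac{64\pi}{3r^4}\Big\{\zeta_0\cosh\xi\,\big(S_{01}[g]+T[f]\big)+\zeta_1\sinh\xi\,\big(S_{11}[g]+\tfrac14S_{10}[g]\big)\Big\}
\end{equation}
measures $g'(Y)\sigma_4$. At LO this tells which proton supplied the quark \cite{Manca}. It thereby separates the two values of $x$ that are mixed in the formula for $A(Y)$ of Ref.~\cite{HJK}.

The inversion needs no regularization. For a bin of unit area and width $\epsilon$, the functions $f$ and $f'$ stay bounded as $\epsilon\to0$, and $f''=f+g$. The weight is thus $O(1/\epsilon)$ when $Y_+$ or $Y_-$ is in the bin, and $O(1)$ otherwise. For bounded $F$ its variance is $O(1/\epsilon)$, as for an ordinary histogram. The constant depends on the windows and can be large.

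The effect of the width $\Gamma_W$ can also be bounded. For smooth $g$ the weight is smooth and even in $\Delta$, and hence Lipschitz in $\cosh\Delta$. We extend it to a Lipschitz function of $p_l$, supported in the acceptance, that covers events with no real solution. Changing the boson mass from $M$ to $Q$ at fixed $Y$, $\bm q_T$ and $\bm n$ then changes $w$ by at most a constant times $\min(|Q-M|/M,1)$. Since Eq.~(\ref{eq:F}) holds at every $Q$, a Breit-Wigner average leaves a bias of order $(\Gamma_W/M)\ln(M/\Gamma_W)$, with a coefficient that depends on the weight.

\section{A Sum Rule for the Charm Quark Distribution}

With the true $W$ rapidity available, charged and neutral currents can be compared at equal momentum fractions $x_{1,2}=Qe^{\pm Y}/\sqrt s$. We divide each rapidity distribution by its Born prefactor, so that a channel $q\bar q'$ contributes $\frac12[q(x_1)\bar q'(x_2)+\bar q'(x_1)q(x_2)]$ times its squared coupling. We call the results ${\cal W}^\pm$ for $W^\pm$, and ${\cal N}$ for dileptons of mass $Q$. The squared couplings are $|V_{ij}|^2$ for the charged current, and for the neutral current
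\begin{equation}
P_q(Q)=e_q^2-2e_qv_qv_l\,{\rm Re}X+(v_q^2+\tfrac14)(v_l^2+\tfrac14)|X|^2 ,
\end{equation}
where $v_f=T_{3f}-2e_f\sin^2\theta_W$ and $X=Q^2/[\sin^22\theta_W\,(Q^2-M_Z^2+iM_Z\Gamma_Z)]$.

Consider first why $B(Y)$ cannot fix the charm by itself. Take LO and $Y=0$, without quark mixing and with $\bar u=\bar d$, $s=\bar s$, $c=\bar c$, $b=\bar b$. Eliminating $u\bar u$ and $d\bar d$ from the three cross sections leaves the single equation
\begin{equation}
{\cal N}-P_u{\cal W}^+-P_d{\cal W}^-=(P_d\,s-P_u\,c)(s-c)+P_d\,b^2 .
\end{equation}
A change in $c$ can thus be compensated by a change in $s$.

To find what is measured to all orders, we use leading-power collinear factorization \cite{CSS} with five massless flavors in the $\overline{\rm MS}$ scheme. We sort the diagrams by flavor flow, as is done at fixed order \cite{Hamberg,VRAP}. In a cut diagram, join each incoming quark line in the amplitude to its partner in the conjugate amplitude. All quark lines then form closed loops.

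A charged current changes flavor, so its two vertices lie on the same loop. They divide the loop into an arc of flavor $i$ and an arc of flavor $j$. Each incoming parton is on the first arc, on the second arc, or elsewhere. In the last case it is a gluon, or a quark whose flavor is summed independently of $i$ and $j$. Write $\bm f_i=(q_i,\bar q_i)$. Since QCD vertices do not depend on flavor, the sum of all diagrams convoluted with the PDFs has the form
\begin{equation}
\Phi(\bm f_i,\bm f_j)=\Phi_0+\Phi_1(\bm f_i)+\Phi_2(\bm f_j)+{\cal B}(\bm f_i,\bm f_j),
\label{eq:Phi}
\end{equation}
with the same functionals for all $i,j$. The four terms have incoming partons on neither arc, on the first only, on the second only, and on both. The first three may involve the gluon and flavor sums. The last has used up both incoming partons, so it is bilinear in its arguments and contains no other PDF. Its lowest order is
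\[
{\cal B}(\bm f_i,\bm f_j)=\tfrac12\big[q_i(x_1)\bar q_j(x_2)+\bar q_j(x_1)q_i(x_2)\big]+O(\alpha_s).
\]
Collinear subtraction preserves the form (\ref{eq:Phi}). It replaces $\bm f_i$ by a flavor independent linear transform of $\bm f_i$ plus a term common to all flavors. When the common term is inserted in ${\cal B}$, the result belongs to $\Phi_0$, $\Phi_1$ or $\Phi_2$.

For the neutral current, the diagrams with both vertices on one loop are the same diagrams with $i=j$. Chirality is conserved around the loop. Left- and right-handed quarks contribute equally by parity, once the lepton angles are integrated. Flavor $k$ therefore contributes $P_k{\cal N}_k$, with ${\cal N}_k=\Phi(\bm f_k,\bm f_k)$. We denote by ${\cal R}$ the diagrams with the vertices on different loops. They vanish by color when only one gluon joins the loops, and so begin at $O(\alpha_s^2)$. With $i=u,c$ and $j=d,s,b$, we have
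\begin{gather}
{\cal W}^+=\sum_{i,j}|V_{ij}|^2\Phi(\bm f_i,\bm f_j),\qquad{\cal W}^-=\sum_{i,j}|V_{ij}|^2\Phi(\bm f_j,\bm f_i),\nonumber\\
{\cal N}=P_u\,{\cal U}+P_d\,{\cal D}+{\cal R},\qquad{\cal U}=\sum_i{\cal N}_i,\qquad{\cal D}=\sum_j{\cal N}_j .
\label{eq:N}
\end{gather}

The first three terms of Eq.~(\ref{eq:Phi}) cancel in the combination
\[
{\cal N}_i+{\cal N}_j-\Phi(\bm f_i,\bm f_j)-\Phi(\bm f_j,\bm f_i)={\cal B}(\bm f_i-\bm f_j,\bm f_i-\bm f_j).
\]
We multiply by $|V_{ij}|^2$ and sum, using $\sum_j|V_{ij}|^2=1$ and $\sum_i|V_{ij}|^2=1-|V_{tj}|^2$. This proves that {\it at $Q=M_W$, for any PDFs, at every rapidity and to all orders in $\alpha_s$,}
\begin{equation}
{\cal U}+{\cal D}-{\cal W}^+-{\cal W}^--\sum_j|V_{tj}|^2{\cal N}_j=\sum_{i,j}|V_{ij}|^2\,{\cal B}(\bm f_i-\bm f_j,\bm f_i-\bm f_j).
\label{eq:sum}
\end{equation}
The right side contains neither the gluon nor the quark singlet. Its Cabibbo favored terms are $(s-c)\otimes(\bar s-\bar c)$ and $(u-d)\otimes(\bar u-\bar d)$ at LO, and the latter is a product of two small differences at central LHC rapidities. The subtracted sum on the left is essentially ${\cal N}_b$, which remains because the partner of the $b$ quark is heavy. It must be calculated, as must ${\cal R}$, and only these two terms require the gluon distribution.

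At the $Z$ peak $P_u\neq P_d$, so ${\cal U}+{\cal D}$ is not measured there. However, the photon favors up-type quarks while the $Z$ favors down-type quarks. For $\sin^2\theta_W=0.23$,
\begin{equation}
P_u-P_d\simeq\tfrac13+0.00107\,{\rm Re}X-0.02083\,|X|^2 .
\end{equation}
This vanishes for $|X|\simeq4$, which occurs at
\begin{equation}
Q_1\simeq78.4~{\rm GeV},\qquad Q_2\simeq113~{\rm GeV}.
\end{equation}
At these two masses $({\cal N}-{\cal R})/P_u$ equals ${\cal U}+{\cal D}$, and $Q_1$ happens to lie within 3\% of $M_W$. The function $L=\ln({\cal U}+{\cal D})$ has no resonance, and we can interpolate it linearly in $\ln Q$ at fixed $\sqrt s$ and $Y$. The error at $M_W$ is at most
\[
\frac12\ln\frac{M_W}{Q_1}\,\ln\frac{Q_2}{M_W}\,\max|L''|\simeq0.004\,\max|L''| ,
\]
where the primes denote derivatives in $\ln Q$ between $Q_1$ and $Q_2$.

Finally we separate $c$ from $s$. Since $P_u\neq P_d$ at $M_W$, the value of ${\cal N}-{\cal R}$ there, together with ${\cal U}+{\cal D}$, determines ${\cal U}$. For this last step we work at LO and $Y=0$. We set $s=\bar s$, $c=\bar c$, $b=\bar b$, and keep two-generation mixing with $\lambda=|V_{us}|^2$. Eqs.~(\ref{eq:N}) and (\ref{eq:sum}) become
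\begin{equation}
{\cal W}^+-{\cal U}=c\,(s-c)+\delta_1,\qquad{\cal U}+{\cal D}-{\cal W}^+-{\cal W}^-=(s-c)^2+b^2+\delta_2,
\end{equation}
where
\begin{align*}
\delta_1&=u(\bar d-\bar u)-\lambda(u-c)(\bar d-s),\\
\delta_2&=(u-d)(\bar u-\bar d)+\lambda\big[(u-c)(\bar d-s)+(d-s)(\bar u-c)\big].
\end{align*}
For $s\ne c$, the charm distribution at $x=M_W/\sqrt s$ is therefore
\begin{equation}
c(x)=\frac{|{\cal W}^+-{\cal U}-\delta_1|}{\sqrt{{\cal U}+{\cal D}-{\cal W}^+-{\cal W}^--b^2-\delta_2}} .
\label{eq:charm}
\end{equation}
On the right side, $s$ and $c$ occur only in terms multiplied by $\lambda\simeq0.05$. The light quarks occur only in those terms and in terms proportional to $\bar d-\bar u$. No ansatz of the form $c\propto\bar u+\bar d$ is needed.

\section{Summary and conclusions}

We have solved the rapidity reconstruction problem for an on-shell $W$ boson. At each $q_T$ the neutrino ambiguity hides the five functions (\ref{eq:null}) and nothing else. In $pp$ collisions it affects $d\sigma/dY$ only through a term $\kappa\cosh Y$, and even this is fixed when the acceptance reaches the kinematic limit. The weights (\ref{eq:w}) and (\ref{eq:wt}) measure all that can be known about $\sigma$ and $\tilde\sigma$ from the events in the box. Unlike the methods of Refs.~\cite{Bodek,LFI,CMS,LHCb}, they need no model of the polarization, the $q_T$ spectrum or the PDFs.

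We have also replaced the ratio $B(Y)$ by the all-orders sum rule (\ref{eq:sum}), which isolates the difference of the strange and charm distributions. One further dilepton measurement gives the charm itself, through the LO formula (\ref{eq:charm}).

These results are analytic, and we have not applied them to data or to simulated events. An experimental analysis must correct for the missing momentum resolution and for electroweak effects, especially photon radiation near $Q_1$. The windows in the weights have not been optimized for variance. Eq.~(\ref{eq:charm}) involves small differences of cross sections, and we do not claim that it is at present more precise than a global fit. Its use is as a determination of the charm that depends neither on a parameterization nor, except through Cabibbo suppressed terms, on an assumed strange sea.

\end{document}
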